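# A short elementary proof of the Fountoulakis–Przykucki theorem on expansion in random simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fountoulakis and Przykucki located the minimum codegree of the Linial–Meshulam complex with $np=(1+\varepsilon)d\log n$. They proved that the spectral gap and the Cheeger constant lie within $O(\sqrt{\log n})$ of it. Their proof rests on the Feige–Ofek theorem. We give a short proof whose only outside tools are the inequalities of Jensen and Markov and the formulas of Stirling and Cauchy–Binet. The main step is a half-page count of closed walks, which replaces the Feige–Ofek theorem. Two brief additions determine the Cheeger constant exactly, reduce the error in the spectral gap to $O(1)$, and reprove their conductance theorem.

## 1. Introduction

### Definitions

Fix $d\ge1$ and $\varepsilon>0$, and put
$$\mu=np=(1+\varepsilon)d\log n .$$
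The complex $Y=Y(n,p;d)$ contains all subsets of $[n]$ of size at most $d$. It contains each $(d+1)$-set independently with probability $p$, and we reserve the word *face* for these $(d+1)$-sets. For a $d$-set $\sigma$, let $\deg\sigma$ be the number of faces containing it. Let $\delta=\min_\sigma\deg\sigma$.

A *form* is an alternating function $f:[n]^d\to\mathbb R$. It is a *cycle* if $\sum_v f(v,\tau)=0$ for every $(d-1)$-tuple $\tau$. Put
$$\nabla f(v_0,\dots,v_d)=\sum_{i=0}^d(-1)^if(v_0,\dots,\widehat{v_i},\dots,v_d),$$
$$\|f\|^2=\sum_{d\text{-sets }\sigma}f(\sigma)^2,\qquad Q(f)=\sum_{\text{faces }\rho}\nabla f(\rho)^2 .$$
The squares do not depend on how the sets are ordered, and $Q$ is the quadratic form of the upper Laplacian. The *spectral gap* and the *Cheeger constant* are
$$\lambda=\min_{\text{cycles }f\ne0}\frac{Q(f)}{\|f\|^2},\qquad h=\min\frac{n\,|F(V_0,\dots,V_d)|}{|V_0|\cdots|V_d|}.$$
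The second minimum is over partitions of $[n]$ into $d+1$ nonempty parts, and $F(V_0,\dots,V_d)$ is the set of faces with one vertex in each part.

The function $I(x)=1-x+x\log x$ decreases from $1$ to $0$ on $(0,1)$. Let $a\in(0,1)$ solve $\varepsilon=(1+\varepsilon)(1-\log a)a$. Equivalently, $\mu I(a)=d\log n$.

Constants may depend on $d$ and $\varepsilon$. We take $n$ large, and "w.h.p." means with probability tending to $1$.

### Results

**Theorem 1.** *There is a constant $C$ such that w.h.p.*
$$\delta-C\sqrt{\log n}\le\lambda\le h\le\frac{n}{n-d}\,\delta
\qquad\text{and}\qquad a\mu<\delta\le a\mu+C\log\log n .$$

This is the main theorem of Fountoulakis and Przykucki [FP, Theorem 2], with two differences.

First, their estimate $|\delta-a\mu|<C\sqrt{\log n}$ is sharpened.

Second, the June 2020 version of [FP], to which all our citations refer, states $h\le\delta$. The partition used there gives $h\le n\delta/(n-d)$, which is larger by $O(\log n/n)$. The next theorem shows that this correction is necessary, and that the consequence $\lambda\le\delta$ drawn in [FP] is nevertheless true.

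**Theorem 2.** *For $d\ge2$ there is a constant $C$ such that w.h.p.*
$$\delta-C\le\lambda\le\delta<h=\frac n{n-d}\,\delta .$$

Section 5 also reproves the other result of [FP], on conductance.

### Previous proofs

For graphs, Kolokolnikov, Osting and von Brecht [KOB] proved $|\lambda-\delta|=O(\sqrt{\log n})$. Parzanchevski, Rosenthal and Tessler [PRT] proved $\lambda\le h$, and estimated $\lambda$ when $np/\log n$ is a large constant.

The proof in [FP] follows Gundert and Wagner [GW] in using Garland's decomposition into links [Ga]. The difficulty then lies in a bound of the type
$$\|A-\mathbb EA\|=O(\sqrt{np})\tag{1}$$
for the adjacency matrix $A$ of $G(n,p)$, at density $np=\Theta(\log n)$. At this density the matrix Bernstein inequality gives only $O(\log n)$, which is not enough. Known ways to supply this step include the following.

- Feige and Ofek [FO], whom [FP] cite, use the Kahn–Szemerédi method. It needs a net, a split into light and heavy pairs, a discrepancy estimate and a dyadic case analysis.
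- Bandeira and van Handel [BvH] give the shortest earlier route I know. They compare moments with those of a smaller Gaussian matrix, which they bound by Slepian's lemma and Gaussian concentration.
- Leibzirer and Rosenthal [LR] work directly on the complex. They use a moment comparison, an eigenvalue theorem of Knowles and Rosenthal, and Talagrand's inequality.

### What is new

We keep Garland's identity and the test form of [PRT], and verify each in a few lines. All the probabilistic arguments are replaced.

| Step | In [FP] | Here |
|---|---|---|
| Link eigenvalues | The Feige–Ofek theorem, quoted | One direct count (Lemma 3) |
| Minimum codegree | Quoted tail bounds, then a second moment with covariances | Stirling's formula and an independent family of degrees |
| Conductance | Kruskal–Katona and enumeration of connected sets | Summing the link bound |

The separate lower bound on $h$ in [FP] is not needed, since $\lambda\le h$.

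Lemma 3 belongs to the trace method of Füredi and Komlós [FK]. Charging ambiguous returns to steps that create cycles is a known idea; see [Tao, §2.3], [GHR, §2.4] and, for sparse graphs, [KPX]. Two choices make it very short here:

1. We classify steps by parity, so edges of high multiplicity need no separate analysis.
2. We take walks so short that each cycle pays for a factor $3$ at *every* return, so we never have to find out which returns are ambiguous.

Sections 2 and 3 contain the whole proof of Theorem 1.

## 2. Counting closed walks

**Lemma 3.** *Let $A$ be the adjacency matrix of $G(N,p)$, where $N\le n$ and $p\in[0,1]$ is arbitrary. If $k$ is a positive integer with $k3^k\le n$, then*
$$\mathbb E\|A-\mathbb EA\|^{2k}\le n\,(16np+4k)^k .$$

*Proof.* Let $X=A-A'$, where $A'$ is an independent copy of $A$. The entries of $X$ above the diagonal are independent. Their odd moments vanish, and their moments of positive even order all equal $q=2p(1-p)$. By Jensen's inequality,
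$$\mathbb E\|A-\mathbb EA\|^{2k}\le\mathbb E\|X\|^{2k}\le\mathbb E\operatorname{tr}X^{2k}=\sum_w q^{e(w)} .$$
The sum is over closed walks $w$ of length $2k$ in $K_N$ that cross every edge an even number of times, and $e(w)$ is the number of distinct edges used. Such a walk uses at most $k$ edges, so it visits at most $k+1$ vertices.

Call an edge *open* if it has so far been crossed an odd number of times. Every step opens or closes an edge, and exactly $k$ steps do each. An opening step is of one of three kinds:

- (i) it goes to a new vertex;
- (ii) it goes to a previously visited vertex along a new edge, which we call a *chord*;
- (iii) it reopens a previously used edge.

Let $i,r,\ell$ be the numbers of steps of these kinds. Then $i+r+\ell=k$ and $e(w)=i+r$.

**Claim.** *At any time, at most $2r+1\le3^r$ open edges meet the current vertex.*

In the graph of open edges all degrees are even, except at the starting vertex and the current vertex when these differ. So this graph is an edge-disjoint union of cycles and one path, possibly empty, that ends at the current vertex. The edges of kind (i) form a tree, so every cycle contains a chord. Hence there are at most $r$ cycles. Each has at most two edges at the current vertex, and the path has at most one. This proves the claim.

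Now fix which steps are opening steps, and the kind of each. There are at most $n$ choices for the starting vertex and for each step of kind (i). There are at most $k$ choices for each step of kind (ii) or (iii). By the claim, there are at most $3^r$ choices for each closing step. Therefore
$$\sum_wq^{e(w)}\le n\binom{2k}{k}\sum_{i+r+\ell=k}\binom{k}{i,r,\ell}\,n^i\,k^{r+\ell}\,3^{rk}\,q^{i+r}
=n\binom{2k}{k}\bigl(nq+k3^kq+k\bigr)^k .$$
Finally, use $\binom{2k}k\le4^k$, $k3^k\le n$ and $q\le2p$. ∎

The choice $k=\lceil\frac12\log n\rceil$ is allowed for large $n$, because $\sqrt3<e$. With Markov's inequality it gives (1) whenever $np=\Omega(\log n)$, with any prescribed polynomial failure probability.

## 3. Proof of Theorem 1

### 3.1. The lower bound on $\lambda$

Fix an ordering of each $(d-1)$-set $\tau$. The *link* of $\tau$ is the graph on $[n]\setminus\tau$ in which $uv$ is an edge when $\tau\cup\{u,v\}$ is a face. It is distributed as $G(n-d+1,p)$. Let $A_\tau$ be its adjacency matrix, and put
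$$W_\tau=A_\tau-\mathbb EA_\tau,\qquad R=e^{d+1}\sqrt{20\mu}.$$
Apply Lemma 3 with $k=\lceil\frac12\log n\rceil\le\mu$. Markov's inequality gives
$$\mathbb P(\|W_\tau\|>R)\le n(20\mu)^kR^{-2k}=ne^{-2k(d+1)}\le n^{-d}.$$
There are at most $n^{d-1}$ links, so w.h.p.
$$\|W_\tau\|\le R\quad\text{for all }\tau.\tag{2}$$

For a form $f$, define a vector $f_\tau$ on $[n]\setminus\tau$ by $f_\tau(v)=f(v,\tau)$. Every $d$-set contains $d$ sets $\tau$, so
$$\sum_\tau\|f_\tau\|^2=d\|f\|^2.\tag{3}$$

Expand each square $\nabla f(\rho)^2$ in $Q(f)$. The diagonal terms add up to $\sum_\sigma\deg(\sigma)f(\sigma)^2$. A cross term comes from two $d$-subsets $\tau\cup\{u\}$ and $\tau\cup\{v\}$ of a face $\rho$. Ordering $\rho$ as $(u,v,\tau)$ shows that this term is $-2f_\tau(u)f_\tau(v)$. We obtain Garland's identity
$$Q(f)=\sum_\sigma\deg(\sigma)f(\sigma)^2-\sum_\tau\langle A_\tau f_\tau,f_\tau\rangle .$$

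If $f$ is a cycle, the entries of $f_\tau$ sum to zero, so $\langle(\mathbb EA_\tau)f_\tau,f_\tau\rangle=-p\|f_\tau\|^2\le0$. Hence every cycle satisfies
$$Q(f)\ge\sum_\sigma\deg(\sigma)f(\sigma)^2-\sum_\tau\langle W_\tau f_\tau,f_\tau\rangle .\tag{4}$$
By (2) and (3), the right side is at least $(\delta-dR)\|f\|^2$. Thus $\lambda\ge\delta-C\sqrt{\log n}$ w.h.p.

### 3.2. The inequalities $\lambda\le h\le n\delta/(n-d)$

These are deterministic. For the second, take as parts the $d$ singletons of a $d$-set of minimum degree, together with the set of the remaining $n-d$ vertices.

For the first, we write the test form of [PRT] as a determinant. Given a partition $V_0,\dots,V_d$, let $g_0=\mathbf 1$ and $g_i=\mathbf 1_{V_i}-\frac{|V_i|}{n}\mathbf 1$ for $1\le i\le d$. Put
$$f(v_1,\dots,v_d)=\det\bigl(g_i(v_j)\bigr)_{i,j=1}^d .\tag{5}$$
Each of $g_1,\dots,g_d$ sums to zero, so $f$ is a cycle by linearity in the first column.

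The list $(g_0,\dots,g_d)$ arises from $(\mathbf 1_{V_0},\dots,\mathbf 1_{V_d})$ by row operations of determinant $1$. Expansion along the row $g_0$ gives
$$\nabla f(v_0,\dots,v_d)=\det\bigl(g_i(v_j)\bigr)_{i,j=0}^d=\det\bigl(\mathbf 1_{V_i}(v_j)\bigr)_{i,j=0}^d .$$
This is $\pm1$ if the $v_j$ lie in distinct parts, and $0$ otherwise. So $Q(f)=|F(V_0,\dots,V_d)|$.

By Cauchy–Binet, $\|f\|^2=\det(\langle g_i,g_j\rangle)_{i,j=1}^d$. The vector $g_0$ has squared norm $n$ and is orthogonal to the other $g_i$. Hence
$$n\|f\|^2=\det\bigl(\langle g_i,g_j\rangle\bigr)_{i,j=0}^d=\det\bigl(\langle\mathbf 1_{V_i},\mathbf 1_{V_j}\rangle\bigr)_{i,j=0}^d=|V_0|\cdots|V_d| .$$
So the Cheeger ratio of the partition equals $Q(f)/\|f\|^2$, and $\lambda\le h$.

### 3.3. The minimum degree

Let $m=\lfloor n/\log^2n\rfloor$ and $P_j=e^{-\mu}\mu^j/j!$. Since $\mu(m+\mu)/n\to0$, we have, uniformly for $n-m\le N\le n$ and $0\le j\le\mu$,
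$$\mathbb P(\mathrm{Bin}(N,p)=j)=\frac{\mu^j}{j!}\,(1-p)^{N-j}\prod_{i=0}^{j-1}\frac{N-i}{n}=(1+o(1))P_j .\tag{6}$$
Fix $x\in(0,1)$. For $1\le j\le x\mu$ we have $P_{j-1}/P_j=j/\mu\le x$. A geometric series and Stirling's formula therefore give
$$\mathbb P(\mathrm{Bin}(N,p)\le x\mu)=\Theta\bigl(P_{\lfloor x\mu\rfloor}\bigr)=\Theta\bigl(\mu^{-1/2}e^{-\mu I(x)}\bigr).\tag{7}$$

*Lower bound.* Each degree has distribution $\mathrm{Bin}(n-d,p)$, and $e^{-\mu I(a)}=n^{-d}$. By (7) and a union bound, $\mathbb P(\delta\le a\mu)=O(\mu^{-1/2})=o(1)$.

*Upper bound.* Fix any $b\in(a,1)$. Let $s=O(\log\log n)$ be the least integer with $b^{-s}\ge(\log n)^{2d+1}$, and put $j=\lfloor a\mu\rfloor+s$. Since $j\le b\mu$, we have $P_j\ge b^{-s}P_{\lfloor a\mu\rfloor}$. By (7),
$$\binom md P_j=\Omega\bigl(\sqrt{\log n}\bigr)\to\infty .$$

For each $d$-set $\sigma\subseteq[m]$, count the faces $\sigma\cup\{v\}$ with $v>m$. These $\binom md$ counts involve disjoint families of $(d+1)$-sets, so they are independent $\mathrm{Bin}(n-m,p)$ variables. By (6), w.h.p. one of them equals $j$.

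Choose the first such $\sigma$ in a fixed order. This choice is independent of the faces inside $[m]$. So with probability at least $1-mp=1-o(1)$, none of those faces contains $\sigma$. In that case
$$\delta\le\deg\sigma=j\le a\mu+C\log\log n .$$
This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

We separate low degrees from the others, as is done for graph Laplacians in [DR]. Let $d\ge2$, and choose $b\in(a,1)$ with $I(b)=\frac45I(a)$. Call a $d$-set *low* if its degree is at most $b\mu$.

There are $O(n^{d+1})$ pairs of $d$-sets sharing $d-1$ vertices. If we disregard the union of such a pair, their degrees become independent $\mathrm{Bin}(n-d-1,p)$ variables. By (7), the expected number of such pairs with both sets low is $O(n^{d+1-8d/5})=o(1)$. So w.h.p.
$$\text{every }(d-1)\text{-set lies in at most one low set.}\tag{8}$$
From now on assume (2), (8) and the conclusions of Theorem 1.

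**Proof that $\lambda\ge\delta-C$.** Write a cycle of norm $1$ as $f=g+z$, where $g$ is supported on the low sets and $z$ on the others. By (8), $g_\tau$ has at most one nonzero entry. Since $W_\tau$ has zero diagonal, $\langle W_\tau g_\tau,g_\tau\rangle=0$. Hence
$$\langle W_\tau f_\tau,f_\tau\rangle=\langle W_\tau(f_\tau+g_\tau),z_\tau\rangle\le2R\,\|f_\tau\|\,\|z_\tau\| .$$
By Cauchy–Schwarz and (3), the sum over $\tau$ is at most $2dR\|z\|$. Also $b\mu-\delta\ge c\mu$, where $c=(b-a)/2$. So (4) gives
$$Q(f)\ge\delta+c\mu\|z\|^2-2dR\|z\| .\tag{9}$$
Minimizing over $\|z\|$ yields $\lambda\ge\delta-d^2R^2/(c\mu)$, and $R^2/\mu$ is a constant.

**Proof that $h=n\delta/(n-d)$.** Suppose that at least two parts of a partition have more than one vertex. Let $f$ be the form (5), scaled to have norm $1$. Let $T_i$ be the family of $d$-sets with one vertex in each part other than $V_i$. Since the functions in (5) are constant on each part, $f$ vanishes outside $T_0\cup\dots\cup T_d$, and $|f|$ is constant on each $T_i$.

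For each $i$, choose $j\ne i$ with $|V_j|\ge2$. Varying only the vertex in $V_j$ splits $T_i$ into classes of size $|V_j|$. By (8), each class contains at most one low set. Hence $\|z\|^2\ge\frac12$. By (9), the Cheeger ratio of the partition is at least
$$\delta+\frac{c\mu}2-2dR>\frac{n}{n-d}\,\delta .$$

Every other partition consists of the singletons of a $d$-set $\sigma$ and the rest, and has ratio $n\deg(\sigma)/(n-d)$. So $h=n\delta/(n-d)$. This exceeds $\delta$ because $\delta>0$.

**Proof that $\lambda\le\delta$.** We adapt Fiedler's argument for graphs [Fi]; this part also works for $d=1$. Let $\deg\sigma=\delta<n-d$, and let $U$ be the set of the $\delta$ vertices that extend $\sigma$ to a face. On the vertex set $[n]\setminus U$, take the cycle (5) for the partition into the singletons of $\sigma$ and the rest. Extend it by zero to a nonzero cycle $f$ on $[n]$.

A face that avoids $U$ does not contain $\sigma$, so it contributes $0$ to $Q(f)$. A face with two or more vertices in $U$ also contributes $0$. For each $u\in U$, the faces meeting $U$ exactly in $u$ contribute at most $\|f\|^2$ in total. Thus $Q(f)\le\delta\|f\|^2$. ∎

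## 5. Conductance

Join two $d$-sets when their union is a face. For a family $S$ of $d$-sets, let $\operatorname{vol}S=\sum_{\sigma\in S}\deg\sigma$. Let $e(S,\bar S)$ be the number of edges between $S$ and its complement $\bar S$. The conductance of the simple random walk on this graph, as defined in [FP], equals
$$\Phi=\min_{S,\bar S\ne\emptyset}\frac{e(S,\bar S)}{d}\left(\frac1{\operatorname{vol}S}+\frac1{\operatorname{vol}\bar S}\right).$$
Theorem 3 of [FP] states that $\Phi$ is w.h.p. bounded away from $0$. We deduce this from (2), with an explicit constant. The argument combines two standard ideas: passing from links to the whole walk, as in [KO], and averaging over shortest paths, as in [BS].

**Theorem 4.** *W.h.p. $\Phi\ge a/(4d)$.*

*Proof.* Markov's inequality for $e^{\deg\sigma}$ gives $\mathbb P(\deg\sigma\ge3\mu)\le e^{(e-1)\mu-3\mu}=o(n^{-d})$. So we may assume that (2) holds and that all degrees lie in $(a\mu,3\mu)$.

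Let $T$ be a set of vertices in the link of $\tau$. Put $N=n-d+1$ and $x=\mathbf 1_T-\frac{|T|}N\mathbf 1$. Since $x$ sums to zero, the number of link edges leaving $T$ is
$$\sum_v\deg(\tau\cup\{v\})\,x_v^2-\langle A_\tau x,x\rangle\ge(\delta-R)\|x\|^2=(\delta-R)\frac{|T|(N-|T|)}{N} .$$
Let $J$ be the Johnson graph, in which two $d$-sets are adjacent when they share $d-1$ vertices. Taking $T=\{v:\tau\cup\{v\}\in S\}$ and summing over $\tau$ gives
$$e(S,\bar S)\ge\frac{\delta-R}{N}\,e_J(S,\bar S).$$

The graph $J$ is edge-transitive. It has $M=\binom nd$ vertices, $Md(n-d)/2$ edges, and diameter at most $d$. Choose two independent uniform vertices and a uniform shortest path between them. By symmetry, each edge lies on this path with probability at most $2/(M(n-d))$. The path crosses the cut with probability at least $2|S||\bar S|/M^2$. Hence $e_J(S,\bar S)\ge(n-d)|S||\bar S|/M$.

Finally, $1/\operatorname{vol}S+1/\operatorname{vol}\bar S\ge M/(3\mu|S||\bar S|)$. Combining these bounds,
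$$\Phi\ge\frac{n-d}{n-d+1}\cdot\frac{\delta-R}{3d\mu}\ge\frac a{4d}.\qquad∎$$
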